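\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathbf n}
\newcommand{\J}{\mathbf J}
\newcommand{\PP}{\mathbf P}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\Sg}{\mathcal S}
\newcommand{\RR}{\mathcal R}
\newcommand{\XX}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Existence and stability of superconducting solutions for a reduced
Ginzburg-Landau model up to the depairing current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Ginzburg-Landau model without magnetic field in a large domain,
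with a current of order one injected through the boundary. Almog, Berlyand,
Golovaty, and Shafrir constructed a superconducting steady state in the plane
when the normal conductivity is large and the limiting phase satisfies
$|\nabla\zeta|^2<5/14-\sqrt{65}/70\approx0.242$. We prove existence whenever
$|\nabla\zeta|^2<1/3$, for every conductivity and in every dimension
$d\geq2$. We also prove that the solution is linearly stable, with a decay
rate independent of the size of the domain, and that the constant $1/3$ in
this statement is sharp.
\end{abstract}

\section{Introduction}

A superconductor carries a current without dissipation only if the current is
not too strong. In Ginzburg-Landau theory this is already seen from the plane
waves $(1-|z|^2)^{1/2}e^{iz\cdot x}$. Their supercurrent $(1-|z|^2)z$ reaches
its largest magnitude, the depairing current $2/(3\sqrt3)$, at $|z|^2=1/3$
\cite{IK}. In a bounded sample the current enters as a normal current and is
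converted into a supercurrent within a boundary layer. We show that this layer
does not lower the threshold for the existence of a stable superconducting
state.

We use the reduced model, in which the magnetic field is neglected \cite{A12}:
\begin{equation}\label{eq:model}
\begin{cases}
\dot u+i\phi u=\Delta u+u(1-|u|^2),\qquad
\sigma\Delta\phi=\Div\Im(\bar u\nabla u)&\text{in }\Omega/\epsilon,\\
\partial_\n u=0,\qquad-\sigma\partial_\n\phi=j(\epsilon\,\cdot)
&\text{on }\partial\Omega/\epsilon.
\end{cases}
\end{equation}
Here $u$ is the order parameter, $\phi$ is the electric potential, $\sigma>0$
is the normal conductivity, and the dot is the derivative in the time $T$.
The domain $\Omega\subset\R^d$, $d\geq2$, is bounded, connected, and of class
$C^\infty$, with outward normal $\n$. The current satisfies
$\int_{\partial\Omega}j=0$, and $\epsilon$ is small.

For $x\in\Omega$ write $u(x/\epsilon)=\rho(x)e^{i\theta(x)/\epsilon}$, with
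$\rho>0$, and $\phi(x/\epsilon)=\varphi(x)$. Set
\begin{gather*}
\NN_1=-\epsilon^2\Delta\rho+\rho(\rho^2+|\nabla\theta|^2-1),\\
\J=\rho^2\nabla\theta-\sigma\epsilon\nabla\varphi,\qquad
\NN_3=-\sigma\epsilon^2\Delta\varphi+\rho^2\varphi,
\end{gather*}
so that $\J$ is the total current. Steady states solve
\begin{equation}\label{eq:main}
\begin{cases}
\NN_1=0,\qquad\Div\J=0,\qquad\NN_3=0&\text{in }\Omega,\\
\partial_\n\rho=\partial_\n\theta=0,\qquad
-\sigma\epsilon\,\partial_\n\varphi=j&\text{on }\partial\Omega.
\end{cases}
\end{equation}
This is the system studied in \cite{ABGS}. Our $\sigma,\theta,\varphi,j$ are
denoted there by $\sigma_0,\epsilon\chi,\epsilon^2\phi,\epsilon J$.

One-dimensional versions of \eqref{eq:model} are treated in \cite{IK,RSZ,A12},
and the effect of the induced magnetic field in \cite{AH,AHP}. In two
dimensions, Almog, Berlyand, Golovaty, and Shafrir proved existence and linear
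stability for weak currents in \cite{ABGS15}, and turned to currents of order
one in \cite{ABGS}. There they found that $\varphi\approx0$,
$\theta\approx\zeta$, and $\rho^2\approx1-|\nabla\zeta|^2$ away from the
boundary, where
\begin{equation}\label{eq:outer}
\Div\big((1-|\nabla\zeta|^2)\nabla\zeta\big)=0\ \text{ in }\Omega,\qquad
(1-|\nabla\zeta|^2)\,\partial_\n\zeta=j\ \text{ on }\partial\Omega.
\end{equation}
This problem is uniformly elliptic if
\begin{equation}\label{eq:sub}
\|\nabla\zeta\|_\infty^2<\tfrac13,
\end{equation}
and it has at most one such solution, up to a constant
\cite[Proposition 1]{ABGS}. Their Theorem 1 yields a solution of
\eqref{eq:main} for small $\epsilon$ when $d=2$, $j\in C^{3,\alpha}$,
$\sigma$ is sufficiently large, and
$\|\nabla\zeta\|_\infty^2<5/14-\sqrt{65}/70$. They point out that this bound
falls short of \eqref{eq:sub}. (Throughout, we quote the arXiv version of
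\cite{ABGS}. The journal version also contains stability results for a
simplified one-dimensional problem.) We know of no later improvement.

To describe the boundary layer, let $t=d(x,\partial\Omega)$ and
$\tau=t/\epsilon$, and let $s$ be the point of $\partial\Omega$ nearest to
$x$. Put
\begin{equation}\label{eq:mp}
m=(1-|\nabla\zeta(s)|^2)^{1/2},\qquad p=\partial_t\zeta(s),\qquad
k=\nabla_s\zeta(s).
\end{equation}
Then $m^2p=-j(s)$, and \eqref{eq:sub} gives $2(|k|^2+p^2)<m^2$. Near $s$, the
triple $(\rho,\partial_t\theta,\varphi)$ is approximated by a solution
$(R,V,\Phi)(\tau)$ of
\begin{equation}\label{eq:layer}
\begin{cases}
-R''+R(R^2+V^2-m^2-p^2)=0,\\
R^2V-\sigma\Phi'=m^2p,\qquad-\sigma\Phi''+R^2\Phi=0,\\
R'(0)=0,\qquad-\sigma\Phi'(0)=m^2p,\\
(R-m,V-p,\Phi)\in\mathcal Y:=H^2(\R_+)\times H^1(\R_+)\times H^2(\R_+).
\end{cases}
\end{equation}
This problem was solved for large $\sigma$ in \cite[Proposition 2]{ABGS}. We
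remove that restriction.

\begin{proposition}\label{prop:layer}
Let $\sigma>0$, $m>0$, and $2p^2<m^2$. Then \eqref{eq:layer} has exactly one
solution with $R\geq m$. It depends smoothly on $(m,p)$. Moreover,
$(R-m,V-p,\Phi)$ and all its derivatives in $(\tau,m,p)$ decay exponentially
in $\tau$, locally uniformly in $(m,p)$.
\end{proposition}

Fix a smooth cutoff $0\leq\Upsilon(t)\leq1$ that equals $1$ near $t=0$ and is
supported in a tubular neighborhood of $\partial\Omega$. The leading order
approximation of $(\rho,\nabla\theta,\varphi)$ is
\[
\bar\rho=(1-|\nabla\zeta|^2)^{1/2}+\Upsilon\,(R-m),\qquad
\bar v=\nabla\zeta+\Upsilon\,(V-p)\nabla t,\qquad\bar\varphi=\Upsilon\,\Phi.
\]
Its refinement of order $N$, denoted by $(\rho_N,\theta_N,\varphi_N)$, is
defined in \eqref{eq:app}. We write $\|\cdot\|_q$ and $\|\cdot\|_{i,q}$ for
the norms in $L^q$ and $W^{i,q}$. Our main result is the following.

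\begin{theorem}\label{thm:main}
Let $\sigma>0$ be arbitrary. Let $N\geq d/2$ be an integer, $0<\alpha<1$, and
$j\in C^{N+1,\alpha}(\partial\Omega)$. Suppose that \eqref{eq:outer} has a
weak solution $\zeta\in C^1(\bar\Omega)$ satisfying \eqref{eq:sub}. Then there
are positive $\epsilon_0,\delta_0,C$ such that, for every
$\epsilon<\epsilon_0$, problem \eqref{eq:main} has a solution with
\begin{gather}
\|\rho-\bar\rho\|_\infty+\|\nabla\theta-\bar v\|_\infty
+\|\varphi-\bar\varphi\|_\infty\leq C\epsilon^{1/2},\label{eq:e0}\\
\|\rho-\rho_N\|_2+\|\theta-\theta_N\|_{1,2}+\|\varphi-\varphi_N\|_2
\leq C\epsilon^{N+1/2},\label{eq:e1}
\end{gather}
and
\begin{multline}\label{eq:e2}
\|\rho-\rho_N\|_{1,2}+\|\theta-\theta_N\|_{2,2}+\|\varphi-\varphi_N\|_{1,2}\\
+\epsilon\big(\|\rho-\rho_N\|_{2,2}+\|\varphi-\varphi_N\|_{2,2}\big)
\leq C\epsilon^{N-1/2}.
\end{multline}
Up to an additive constant in $\theta$, it is the only solution with
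$\|\rho-\bar\rho\|_\infty+\|\nabla\theta-\bar v\|_\infty\leq\delta_0$.
\end{theorem}

For $d=N=2$ the regularity of $j$ is the one assumed in \cite{ABGS}. The
exponents $5/2$ and $3/2$ in \eqref{eq:e1} and \eqref{eq:e2} are then the
endpoints of the open ranges stated there. Our approximation is not the same
as theirs, because it contains an additional outer term of order $\epsilon$
(see Remark \ref{rem:corr}).

The linearization of \eqref{eq:model} about a steady state, taken modulo
constant phase shifts, has the form $\dot U+\LL U=0$. The operator $\LL$ acts
on $\XX=L^2(\Omega)\times(L^2(\Omega)/\R)$ with the norm \eqref{eq:Xnorm}; see
Section \ref{sec:stab}.

\begin{theorem}\label{thm:stab}
There is $\lambda>0$ such that, for all small $\epsilon$, the solution of
Theorem \ref{thm:main} satisfies
$\|e^{-T\LL}\|_{\XX\to\XX}\leq e^{-\lambda T}$ for all $T\geq0$.
\end{theorem}

The next result shows in what sense the range \eqref{eq:sub} is optimal.

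\begin{theorem}\label{thm:sharp}
Fix $\sigma>0$ and $j\in C^{1,\alpha}(\partial\Omega)$.

{\rm(a)} Consider solutions of \eqref{eq:main} along a sequence
$\epsilon\to0$, with $\rho$ bounded below by a positive constant. Suppose that
$\nabla\theta\to\nabla\zeta$ and $\rho^2\to1-|\nabla\zeta|^2$ uniformly in a
ball in which $|\nabla\zeta|^2>1/3$. Then there is $\kappa>0$ such that, for
small $\epsilon$, $\LL$ has an eigenvalue with real part less than $-\kappa$.

{\rm(b)} Suppose that
$\int_{\partial\Omega}jf>\frac2{3\sqrt3}\int_\Omega|\nabla f|$ for some
$f\in C^1(\bar\Omega)$. Then every solution of \eqref{eq:main} satisfies
$\min\rho\leq C\epsilon$, where $C$ is independent of $\epsilon$.
\end{theorem}

As an example, take a uniform current $j=j_0\,\mathbf e\cdot\n$ in any
$\Omega$, with $|\mathbf e|=1$ and $j_0>0$. If $j_0<2/(3\sqrt3)$, then a
linear function solves \eqref{eq:outer}--\eqref{eq:sub}, and Theorems
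\ref{thm:main} and \ref{thm:stab} give a stable superconducting state. If
$j_0>2/(3\sqrt3)$, then part (b) with $f=\mathbf e\cdot x$ excludes every
family of solutions with $\rho$ bounded away from zero. For general $j$, part
(b) confirms in part the nonexistence anticipated in \cite{ABGS}. We do not
claim that its hypothesis holds whenever that of Theorem \ref{thm:main} fails,
and we do not treat the case $\|\nabla\zeta\|_\infty^2=1/3$.

The problems \eqref{eq:outer} and \eqref{eq:layer} are due to \cite{ABGS}. So
is the plan of correcting a matched expansion by the Lax-Milgram lemma and a
contraction. The constant $5/14-\sqrt{65}/70$ arises there from requiring
pointwise positivity of a matrix. We eliminate the potential and estimate the
resulting nonlocal form. The new ingredient is Lemma \ref{lem:key}, in which
the perturbed normal current is replaced by another field with the same
divergence. After this replacement the largest coupling term vanishes by
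skew-symmetry. Proposition \ref{prop:layer} and Theorems \ref{thm:main} and
\ref{thm:stab} all rest on this lemma. The higher order expansion follows the
method of \cite{VL}, and the mechanism behind Theorem \ref{thm:sharp}(a) is
the Eckhaus instability \cite{E}.

Section 2 treats the outer approximation. Section 3 treats the inner one and
contains the proof of Proposition \ref{prop:layer}. Theorem \ref{thm:main} is
proved in Section 4, and Theorems \ref{thm:stab} and \ref{thm:sharp} in
Section 5. The letters $c,C,\gamma$ denote positive constants independent of
$\epsilon$, which may depend on $\sigma$.

\section{Outer approximation}

In Sections 2--4 the hypotheses of Theorem \ref{thm:main} are in force. The
derivative of $z\mapsto(1-|z|^2)z$ is
\[
A(z)=(1-|z|^2)\,\mathrm I-2z\otimes z,
\]
whose smallest eigenvalue is $1-3|z|^2$. Thus $A(\nabla\zeta)$ is uniformly
positive definite. Standard regularity theory (difference quotients, followed
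by $L^q$ and Schauder estimates \cite{ADN,GT}) gives
$\zeta\in C^{N+2,\alpha}(\bar\Omega)$.

We look for an outer approximation of the form
\begin{equation}\label{eq:oexp}
\rho^o=\sum_{\ell=0}^N\epsilon^\ell r_\ell,\qquad
\theta^o=\sum_{\ell=0}^N\epsilon^\ell\zeta_\ell,\qquad\varphi^o=0,
\end{equation}
with $\zeta_0=\zeta$ and $r_0=(1-|\nabla\zeta|^2)^{1/2}$. Terms with a
negative index are zero. Let $\J_\ell$ be the coefficient of $\epsilon^\ell$
in $(\rho^o)^2\nabla\theta^o$. The term of order zero in $\NN_1$ vanishes,
$\Div\J_0=0$, and $\J_0\cdot\n=j$.

\begin{lemma}\label{lem:outer}
Let $1\leq\ell\leq N$. Suppose that
$r_i,\nabla\zeta_i\in C^{N+1-i,\alpha}(\bar\Omega)$ are given for $i<\ell$,
and that $j_\ell\in C^{N+1-\ell,\alpha}(\partial\Omega)$ has zero integral.
Then there are $r_\ell,\zeta_\ell$ with
$r_\ell,\nabla\zeta_\ell\in C^{N+1-\ell,\alpha}(\bar\Omega)$ such that the
coefficient of $\epsilon^\ell$ in $\NN_1(\rho^o,\theta^o)$ vanishes,
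$\Div\J_\ell=0$ in $\Omega$, and $\J_\ell\cdot\n=j_\ell$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
The first condition reads
$2r_0^2r_\ell+2r_0\nabla\zeta\cdot\nabla\zeta_\ell=c_\ell$. Here $c_\ell$ is
the sum of $\Delta r_{\ell-2}$ and a polynomial in $r_i,\nabla\zeta_i$,
$i<\ell$, so that $c_\ell\in C^{N+1-\ell,\alpha}$. Eliminating $r_\ell$ gives
$\J_\ell=A(\nabla\zeta)\nabla\zeta_\ell+\mathbf b_\ell$ with a known
$\mathbf b_\ell\in C^{N+1-\ell,\alpha}$. The other two conditions form a
uniformly elliptic conormal problem for $\zeta_\ell$. It is solvable because
$\int j_\ell=0$, and Schauder estimates give the regularity.
\end{proof}

The data $j_\ell$ will be dictated by the boundary layer.

\section{Inner approximation}

\subsection{The inner problem at leading order}

Problem \eqref{eq:layer} is invariant under $(p,V,\Phi)\to-(p,V,\Phi)$. It is
reduced to the case $m=1$, with the same $\sigma$, by
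\begin{equation}\label{eq:scale}
p=m\hat p,\qquad(R,V,\Phi)(\tau)=(m\hat R,m\hat V,m^2\hat\Phi)(m\tau).
\end{equation}

\subsubsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
Let $m=1$ and $0\leq p<1/\sqrt2$, and let $(R,V,\Phi)$ solve \eqref{eq:layer}
with $\inf R>(2p^2)^{1/6}$. If $p=0$, then $(R,V,\Phi)=(1,0,0)$. If $p>0$,
then
\begin{equation}\label{eq:apriori}
\begin{gathered}
1\leq R^2\leq1+p^2,\qquad0\leq V\leq p-\sqrt\sigma\,\Phi,\\
0<\sqrt\sigma\,\Phi\leq-\sigma\Phi'\leq R\sqrt\sigma\,\Phi.
\end{gathered}
\end{equation}
Moreover, $(R-1,V-p,\Phi)$ and each of its $\tau$-derivatives is
$\OO(e^{-\gamma\tau})$, uniformly for $p$ bounded away from $1/\sqrt2$.
\end{lemma}

\begin{proof}
Let $\nu=-\sigma\Phi'$ and $q=R^2V=p-\nu$, and suppose that $p>0$. We have
$(\Phi\Phi')'=\Phi'^2+R^2\Phi^2/\sigma>0$ and $\Phi\Phi'\to0$ at infinity.
Hence $\Phi\Phi'<0$, and so $\Phi>0>\Phi'$. As $\nu'=-R^2\Phi$, the function
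$q$ increases from $0$ to $p$. The equation for $R$ is
\[
R''=f(R,q):=R\,(R^2+q^2R^{-4}-1-p^2).
\]
Since $R^2+p^2R^{-4}$ is strictly increasing for $R^6>2p^2$, we have $f<0$
wherever $R<1$. Clearly $f>0$ wherever $R^2>1+p^2$. As $R'(0)=0$ and $R\to1$,
the maximum principle gives $1\leq R^2\leq1+p^2$. If $p=0$, then $\Phi=q=0$
and the same argument gives $R=1$.

For $R\geq1$ and $0\leq q\leq p$ we have $f_q\geq0$ and
\[
f_R=3R^2-3q^2R^{-4}-1-p^2\geq2-4p^2>0.
\]
Thus $(R')''\geq f_RR'$. Since $R'$ vanishes at $0$ and at infinity, it
follows that $R'\leq0$. The identity
\[
\nu(\tau)^2=\sigma\int_\tau^\infty R^2\,(-\Phi^2)'
\]
now gives $\sigma\Phi^2\leq\nu^2\leq R^2\sigma\Phi^2$. Consequently
$V\leq q\leq p-\sqrt\sigma\,\Phi$, and \eqref{eq:apriori} is proved.

By \eqref{eq:apriori}, $\Phi$ and $\nu$ are $\OO(e^{-\tau/\sqrt\sigma})$.
Furthermore,
\[
-(R-1)''+(2-4p^2)(R-1)\leq-f(1,q)=p^2-q^2\leq2p\nu.
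\]
Comparison with $Ce^{-\gamma\tau}$, where
$\gamma^2\leq\min(1/\sigma,1-2p^2)$, yields the decay of $R-1$. The equations
then give the decay of $V-p$ and of all derivatives.
\end{proof}

\subsubsection{An inequality in the half-space}

Let bounded coefficients $(\rho,v,\varphi)$, with $\inf\rho>0$, be given in
$\Omega$ or in a half-space. For $a\in L^2$, let $\psi_a\in H^1$ be the
solution of
\begin{equation}\label{eq:psia}
-\sigma\epsilon^2\Delta\psi_a+\rho^2\psi_a=-2\rho^2\varphi a,\qquad
\partial_\n\psi_a=0.
\end{equation}
With the notation $\|f\|_\epsilon^2=\|f\|_2^2+\epsilon^2\|\nabla f\|_2^2$ we
have
\begin{equation}\label{eq:psibound}
\|\psi_a\|_\epsilon\leq C\|\varphi a\|_2.
\end{equation}
For $a\in L^2$ and $\omega,\psi\in H^1$ define
\begin{gather*}
b(a,\omega,\psi)=\int\big(2\rho^4a^2+4\rho^2a\,v\cdot\nabla\omega
+\rho^2|\nabla\omega|^2-\sigma\epsilon\nabla\psi\cdot\nabla\omega\big),\\
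B(a,\omega)=b(a,\omega,\psi_a).
\end{gather*}
When $v=\nabla\theta$, the expression
$\epsilon^2\|\rho\nabla a\|_2^2+B(a,\omega)$ is the quadratic form of the
linearization of \eqref{eq:main} in the direction $(\rho a,\omega,\psi_a)$.

\begin{lemma}\label{lem:key}
Let $d\geq1$, $k\in\R^{d-1}$, and $2(|k|^2+p^2)<m^2$. Let $(R,V,\Phi)$ solve
\eqref{eq:layer} with $R\geq m$. In the half-space
$\{(y,\tau)\in\R^{d-1}\times\R_+\}$ take $\epsilon=1$ and
$(\rho,v,\varphi)=(R,(k,V),\Phi)$. Then
\begin{equation}\label{eq:key}
B(a,\omega)\geq2\,(m^2-2|k|^2-2p^2)\int R^2a^2.
\end{equation}
Consequently $B(a,\omega)\geq c\,(\|a\|_2^2+\|\nabla\omega\|_2^2)$, locally
uniformly in $(m,k,p)$.
\end{lemma}

\begin{proof}
By \eqref{eq:psibound} we have
$B\geq\frac12m^2\|\nabla\omega\|_2^2-C\|a\|_2^2$, so the last assertion
follows from \eqref{eq:key}.

By \eqref{eq:scale} and a change of sign of $(v,\Phi,\omega)$, we may assume
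that $m=1$ and $p\geq0$. If $p=0$, then $\psi_a=0$, and \eqref{eq:key} follows
by completing the square. Let $p>0$ and write $\psi=\psi_a$. Divide the
independent variables and $\omega$ by $\sqrt\sigma$, and multiply $\Phi$ and
$\psi$ by $\sqrt\sigma$. This replaces $\sigma$ by $1$ in $B$, in
\eqref{eq:psia}, and in \eqref{eq:apriori}. From now on we use only
\begin{equation}\label{eq:facts}
1\leq R^2\leq1+p^2,\qquad0<-\Phi'\leq R\Phi,\qquad0\leq V\leq p-\Phi,
\end{equation}
together with $p^2\leq1/2$ and $|k|p\leq1/4$.

\medskip\noindent{\em Step 1: A weighted estimate.} Let
$\|f\|_*^2=\int|f|^2/\Phi$ and
\[
X=\|\psi_\tau\|_*,\qquad Y=\|R\psi\|_*,\qquad
Z=\|R\Phi a\|_*=\Big(\int R^2\Phi a^2\Big)^{1/2}.
\]
We claim that
\begin{equation}\label{eq:XY}
X\leq2Z,\qquad Y\leq\tfrac83Z.
\end{equation}
The bounded weight $w=1/\Phi(\min(\tau,\tau_0))$ satisfies $w\leq1/\Phi$ and
$|w'|\leq Rw$. Define $X_0,Y_0$ like $X,Y$, with $w$ in place of $1/\Phi$.
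Testing \eqref{eq:psia} with $w\psi$ gives
\[
X_0^2+Y_0^2\leq X_0Y_0+2ZY_0.
\]
Hence $X_0^2\leq\frac14(X_0+2Z)^2$ and $\frac34Y_0^2\leq2ZY_0$. Letting
$\tau_0\to\infty$ proves \eqref{eq:XY}.

\medskip\noindent{\em Step 2: Replacement of $\nabla\psi$.} Let
$K=(1-\Delta_y)^{-1}$, with $K=1$ if $d=1$. On $L^2(\R^{d-1})$ we have
$\|K\|\leq1$ and $\|\nabla_yK\|\leq1/2$, and $k\cdot\nabla_yK$ is
skew-symmetric. These operators commute with multiplication by functions of
$\tau$. The function $\psi$ belongs to $H^2$ and satisfies
\[
(1-\Delta_y)\psi-\psi_{\tau\tau}=g:=(1-R^2)\psi-2R^2\Phi a.
\]
Define
\[
E=(E_y,E_\tau)=(\nabla_yKg,\;K\psi_\tau).
\]
Since $Kg=\psi-K\psi_{\tau\tau}$, we have
$\Div E=\Delta_y\psi+(1-\Delta_y)K\psi_{\tau\tau}=\Delta\psi$. Also
$E_\tau=0$ at $\tau=0$. Therefore
$\int\nabla\psi\cdot\nabla\omega=\int E\cdot\nabla\omega$. With
$W=\nabla\omega+2av$ we obtain
\begin{align*}
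B&=\int\Big(2R^2(R^2-2|v|^2)a^2+R^2|W|^2-E\cdot W+2a\,v\cdot E\Big)\\
&\geq\int\Big(2R^2(R^2-2|v|^2)a^2-\frac{|E|^2}{4R^2}+2a\,v\cdot E\Big).
\end{align*}
By \eqref{eq:facts},
\[
(R^2-2|v|^2)-(1-2|k|^2-2p^2)\geq2(p^2-V^2)\geq2\Phi\,(p+V).
\]
It is thus enough to prove that
\begin{equation}\label{eq:goal}
I_1+I_2+I_3\leq4pZ^2+4\int V\Phi a^2,
\end{equation}
where
\[
I_1=\int\Big(\frac{E_\tau^2}4+2V|aE_\tau|\Big),\quad
I_2=\int\frac{|E_y|^2}{4R^2},\quad
I_3=2\Big|\int a\,k\cdot E_y\Big|.
\]

\medskip\noindent{\em Step 3: Proof of \eqref{eq:goal}.} We have
$2V|aE_\tau|\leq4V\Phi a^2+VE_\tau^2/(4\Phi)$ and $\Phi+V\leq p$. Hence
\[
I_1\leq4\int V\Phi a^2+\frac p4X^2\leq4\int V\Phi a^2+pZ^2.
\]
Next, $\|E_y/R\|_*\leq\frac12(p^2Y+2Z)\leq\frac53Z$. Since $\Phi\leq p$, this
gives $I_2\leq\frac{25}{36}pZ^2$. Finally, by skew-symmetry, the term
$-2R^2\Phi a$ of $g$ does not contribute to $I_3$. Thus
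\[
I_3=2\Big|\int(1-R^2)\,a\,k\cdot\nabla_yK\psi\Big|
\leq|k|p^2ZY\leq\tfrac23pZ^2.
\]
As $1+\frac{25}{36}+\frac23<4$, inequality \eqref{eq:goal} follows.
\end{proof}

\subsubsection{Existence and uniqueness of the profile}

Linearize \eqref{eq:layer} in the direction $(Ra,w,\psi)$ and multiply the
first equation by $R$. This leads to the problem
\begin{equation}\label{eq:lin1}
\begin{cases}
-(R^2a')'+2R^4a+2R^2Vw=f_1,\\
R^2w+2R^2Va-\sigma\psi'=f_2,\\
-\sigma\psi''+R^2\psi+2R^2\Phi a=f_3,\\
a'(0)=g_1,\qquad\psi'(0)=g_3.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:lin1}
Let $2p^2<m^2$, and let $(R,V,\Phi)$ solve \eqref{eq:layer} with $R\geq m$.
For all small $\gamma\geq0$, the left-hand side of \eqref{eq:lin1} is an
isomorphism from $e^{-\gamma\tau}\mathcal Y$ onto
$e^{-\gamma\tau}(L^2\times H^1\times L^2)\times\R^2$. The range of $\gamma$
and the bound on the inverse are locally uniform in $(m,p)$.
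\end{lemma}

\begin{proof}
Let $\gamma=0$. Write $\psi=\psi_a+\psi_*$, where
$-\sigma\psi_*''+R^2\psi_*=f_3$ and $\psi_*'(0)=g_3$. The first two equations
become a variational problem for $(a,w)\in H^1\times L^2$. Its quadratic form
is $\|Ra'\|_2^2+B$, with $w$ in place of $\omega'$. Derivatives of $H^1$
functions are dense in $L^2(\R_+)$, so this form is coercive by Lemma
\ref{lem:key} with $d=1$. The Lax-Milgram lemma gives a unique solution, and
the equations bound it in $\mathcal Y$. Conjugation by $e^{\gamma\tau}$
changes the operator by $\OO(\gamma)$ in norm, which settles the case of small
$\gamma>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
We may take $m=1$. Let $\Sigma$ be the set of all
$(p,R-1,V-p,\Phi)\in\R\times\mathcal Y$ such that $p^2<1/2$, $R\geq1$, and
\eqref{eq:layer} holds. By Lemma \ref{lem:lin1} and the implicit function
theorem, the solutions of \eqref{eq:layer} near a point of $\Sigma$ form a
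smooth curve parametrized by $p$. These nearby solutions satisfy
$\inf R>(2p^2)^{1/6}$, so they belong to $\Sigma$ by Lemma \ref{lem:apriori}.
The projection of $\Sigma$ to the interval $\{p^2<1/2\}$ is therefore a local
homeomorphism. It is proper, by the uniform decay in Lemma \ref{lem:apriori}.
Hence the number of solutions is finite and independent of $p$. At $p=0$ it
equals one.

The solution lies in $e^{-\gamma\tau}\mathcal Y$ for small $\gamma>0$.
Applying the implicit function theorem in that space shows that it depends
smoothly on $p$ there. Higher $\tau$-derivatives are obtained from the
equations.
\end{proof}

\subsection{The inner problem at higher orders}

Near $\partial\Omega$ we have $dx=\mathfrak g(s,t)\,ds\,dt$, with
$\mathfrak g$ smooth and $\mathfrak g(s,0)=1$. In the coordinates $(s,t)$,
write a vector field as $\mathfrak g^{-1}(Q\,\partial_t+\PP)$, where
$\PP(\cdot,t)$ is tangent to $\partial\Omega$. Its divergence is then
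\begin{equation}\label{eq:div}
\mathfrak g^{-1}(\partial_tQ+\Div_s\PP),
\end{equation}
where $\Div_s$ is the divergence on $\partial\Omega$.

Let $\EE^i$ be the class of functions, or tangent fields, $L(s,\tau)$ such
that $e^{\gamma\tau}L\in C^{i,\alpha}(\partial\Omega;H^n(\R_+))$ for some
$\gamma>0$ and all $n$. This class is closed under products, under
$\partial_\tau$ and $\int_\tau^\infty$, and under multiplication by $\tau$ or
by functions in $C^{i,\alpha}(\partial\Omega)$. We add to \eqref{eq:oexp} the
terms
\begin{equation}\label{eq:iexp}
\rho^{in}=\sum_{\ell=0}^{N-1}\epsilon^\ell R_\ell,\qquad
\theta^{in}=\sum_{\ell=0}^{N-1}\epsilon^{\ell+1}\Theta_\ell,\qquad
\varphi^{in}=\sum_{\ell=0}^{N-1}\epsilon^\ell\Phi_\ell,
\end{equation}
with $R_\ell,\Theta_\ell,\Phi_\ell\in\EE^{N+1-\ell}$. The first terms are
\[
R_0=R-m,\qquad\Theta_0=\int_\tau^\infty(p-V),\qquad\Phi_0=\Phi,
\]
with the parameters \eqref{eq:mp}.

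The change that \eqref{eq:iexp} produces in $\NN_1$, $\NN_3$, or
$\mathfrak g\J$ will be called its {\em layer part}. It is a finite sum of
terms
\begin{equation}\label{eq:mono}
\epsilon^\ell\beta(s,t)L(s,\tau).
\end{equation}
Here $L$ is a nonempty product of inner terms and their derivatives, and
$\beta$ is a product of smooth functions and of factors $r_i,\nabla\zeta_i$
with $i\leq\ell$. Each $s$-derivative of an inner term comes with a factor
$\epsilon$. Hence $\beta\in C^{N+1-\ell,\alpha}$ and $L\in\EE^{N+1-\ell}$ when
$\ell<N$. Taylor expansion of $\beta(s,\epsilon\tau)$ in $\epsilon$ defines
the coefficient of order $\ell<N$ of each layer part, and this coefficient
belongs to $\EE^{N+1-\ell}$. For $\mathfrak g\J$ we denote it by
$Q_\ell\,\partial_t+\PP_\ell$.

\begin{lemma}\label{lem:inner}
The terms of \eqref{eq:oexp} and \eqref{eq:iexp} can be chosen with the
following properties. For $0\leq\ell<N$, the coefficients of order $\ell$ in
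the layer parts of $\NN_1$ and $\NN_3$ vanish, and
\begin{equation}\label{eq:match}
\begin{gathered}
Q_\ell=\Div_s\int_\tau^\infty\PP_{\ell-1},\\
R_\ell'(s,0)=-\partial_tr_{\ell-1}(s,0),\qquad
\sigma\Phi_\ell'(s,0)=\delta_{\ell0}\,j(s).
\end{gathered}
\end{equation}
For $1\leq\ell\leq N$, the pair $(r_\ell,\zeta_\ell)$ is given by Lemma
\ref{lem:outer} with
\begin{equation}\label{eq:jl}
j_\ell=\Div_s\int_0^\infty\PP_{\ell-1}\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
For $\ell=0$ the conditions are exactly \eqref{eq:layer}. Suppose that all
terms of order less than $\ell$ are known. Then
$\PP_{\ell-1}\in\EE^{N+2-\ell}$, so $j_\ell\in C^{N+1-\ell,\alpha}$. Being a
surface divergence, $j_\ell$ has zero integral. Lemma \ref{lem:outer}
therefore provides $(r_\ell,\zeta_\ell)$.

If $\ell<N$, the unknowns $(R_\ell,\Theta_\ell',\Phi_\ell)=(Ra,w,\psi)$ enter
the conditions of order $\ell$ only through the linearization of
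\eqref{eq:layer}. All other terms are known by now. We thus arrive at
\eqref{eq:lin1}, with $f_1,f_2,f_3\in\EE^{N+1-\ell}$ and
$g_1,g_3\in C^{N+1-\ell,\alpha}$. The inverse in Lemma \ref{lem:lin1} depends
smoothly on $(m,p)$, and the equations control the higher $\tau$-derivatives.
Hence the solution belongs to $\EE^{N+1-\ell}$. We set
$\Theta_\ell=-\int_\tau^\infty w$.
\end{proof}

\begin{remark}\label{rem:corr}
The layer carries the excess tangential current
$\PP_0=(R^2-m^2)\nabla_s\zeta$, which has to be supplied by the bulk.
Accordingly, $\Div(A(\nabla\zeta)\nabla\zeta_1)=0$ in $\Omega$, and
\[
A(\nabla\zeta)\nabla\zeta_1\cdot\n
=\Div_s\Big(\nabla_s\zeta\int_0^\infty(R^2-m^2)\,d\tau\Big)
\quad\text{on }\partial\Omega.
\]
The integral is positive exactly where $j\neq0$. Thus $\zeta_1$ is not
constant in general; a uniform current in a disc is an example. The outer
expansion in \cite{ABGS} has no such term.
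\end{remark}

\section{Uniform approximation}

The last outer term $r_N$ is only known to be in $C^{1,\alpha}$. Let
$r_N^\epsilon$ be the mollification at scale $\epsilon$ of a $C^1$ extension
of $r_N$. Then
\begin{equation}\label{eq:moll}
|r_N^\epsilon-r_N|+\epsilon|\nabla r_N^\epsilon|
+\epsilon^2|D^2r_N^\epsilon|\leq C\epsilon.
\end{equation}
We define
\begin{equation}\label{eq:app}
\rho_N=\rho^o+\epsilon^N(r_N^\epsilon-r_N)+\Upsilon\rho^{in},\quad
\theta_N=\theta^o+\Upsilon\theta^{in},\quad
\varphi_N=\Upsilon\varphi^{in}.
\end{equation}
The triple $(\rho_N,\nabla\theta_N,\varphi_N)$ differs from
$(\bar\rho,\bar v,\bar\varphi)$ by $\OO(\epsilon)$ in $L^\infty$. Its gradient
is $\OO(\epsilon^{-1})$, and $D^2\rho_N=\OO(\epsilon^{-2})$. Let $h_1$, $h_3$,
and $\J^{app}$ be the values of $\NN_1$, $\NN_3$, and $\J$ at \eqref{eq:app}.

\begin{lemma}\label{lem:res}
We have $-\sigma\epsilon\,\partial_\n\varphi_N=j$ on $\partial\Omega$. There
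are a divergence-free field $\J^*\in C^1(\bar\Omega)$ with $\J^*\cdot\n=j$,
and an extension $h_4\in C^1(\bar\Omega)$ of $\epsilon\,\partial_\n\rho_N$,
such that, with $H_2=\J^{app}-\J^*$,
\begin{equation}\label{eq:res}
|h_1|+|H_2|+\epsilon|\nabla H_2|+|h_3|+|h_4|+\epsilon|\nabla h_4|
\leq C\big(\epsilon^Ne^{-\gamma t/\epsilon}+\epsilon^{N+1}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:match}. By \eqref{eq:match} we may
also take
\[
h_4=-\Upsilon e^{-\tau}\big(\epsilon^N\partial_tr_{N-1}
+\epsilon^{N+1}\partial_tr_N^\epsilon\big)(s,0),
\]
which satisfies \eqref{eq:res} by \eqref{eq:moll}. Next let
\begin{gather*}
\mathbf W(s,t)=\Upsilon(t)\sum_{\ell=0}^{N-1}\epsilon^{\ell+1}
\int_{t/\epsilon}^\infty\PP_\ell\,d\tau,\\
\J^*=\sum_{\ell=0}^N\epsilon^\ell\J_\ell
+\mathfrak g^{-1}\big((\Div_s\mathbf W)\,\partial_t-\partial_t\mathbf W\big).
\end{gather*}
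By \eqref{eq:div} and \eqref{eq:jl}, $\Div\J^*=0$ and $\J^*\cdot\n=j$.

The purely outer contributions to $h_1$, $H_2$, and $\epsilon\nabla H_2$ are
$\OO(\epsilon^{N+1})$, by Lemma \ref{lem:outer} and \eqref{eq:moll}. The same
bound holds for the effect of the mollification on the layer parts. Where
$\Upsilon\neq1$, the inner terms are $\OO(e^{-c/\epsilon})$. Where
$\Upsilon=1$, the layer coefficients of order less than $N$ in $h_1$, $h_3$,
and $\mathfrak gH_2$ vanish, by Lemma \ref{lem:inner} and the choice of
$\mathbf W$. Three kinds of terms remain:
\begin{itemize}
\item the terms \eqref{eq:mono} with $\ell\geq N$;
\item the Taylor remainders $\epsilon^\ell\,\OO(t^{N-\ell})L$ of those with
$\ell<N$;
\item the term $\epsilon^N\Div_s\int_\tau^\infty\PP_{N-1}$ coming from $\J^*$.
\end{itemize}
Each is $\OO(\epsilon^Ne^{-\gamma\tau})$. For the terms of $H_2$ this bound
persists after applying $\epsilon\nabla$. Indeed, all inner terms are in
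$\EE^2$, while $H_2$ involves at most one of their $s$-derivatives. Also
$\beta\in C^1$ always, and $\beta\in C^{N+1-\ell}$ when $\ell<N$.
\end{proof}

We next transfer Lemma \ref{lem:key} to $\Omega$, by the standard localization
argument behind G{\aa}rding's inequality.

\begin{lemma}\label{lem:coer}
Let $(\rho,v,\varphi)$ be coefficients in $\Omega$, depending on $\epsilon$,
such that $\|(\rho,v,\varphi)-(\bar\rho,\bar v,\bar\varphi)\|_\infty\to0$ as
$\epsilon\to0$. Then, for small $\epsilon$,
\[
B(a,\omega)\geq c\,(\|a\|_2^2+\|\nabla\omega\|_2^2)\qquad
\text{for all }a\in L^2(\Omega),\ \omega\in H^1(\Omega).
\]
\end{lemma}

\begin{proof}
Write $D(a,\omega)=\|a\|_2^2+\|\nabla\omega\|_2^2$. The coefficients converge
to $(r_0,\nabla\zeta,0)$, boundedly and locally uniformly in $\Omega$. Let
$B_0$ be the form with these limiting coefficients, for which $\psi_a=0$. Its
integrand is uniformly positive definite in $(a,\nabla\omega)$, because
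$r_0^2>2|\nabla\zeta|^2$ on $\bar\Omega$.

\medskip\noindent{\em (i)} We first prove that, for small $\epsilon$,
\begin{equation}\label{eq:garding}
B(a,\omega)\geq cD(a,\omega)-C\|\omega\|_2^2.
\end{equation}
Fix a small $\delta>0$ and a finite smooth partition $\sum_i\eta_i^2=1$ on
$\bar\Omega$. Let $\eta_0$ have compact support in $\Omega$, and let each
other $\eta_i$ be supported within distance $\delta$ of a point
$x_i\in\partial\Omega$. Put $(a_i,\omega_i,\psi_i)=\eta_i(a,\omega,\psi_a)$.
Since $\sum\eta_i\nabla\eta_i=0$,
\begin{equation}\label{eq:ims}
B(a,\omega)=\sum_ib(a_i,\omega_i,\psi_i)
-\int_\Omega\sum_i|\nabla\eta_i|^2(\rho^2\omega^2-\sigma\epsilon\psi_a\omega).
\end{equation}
The function $\psi_i$ satisfies the weak form of \eqref{eq:psia}, with $a_i$
in place of $a$, up to a commutator. The norm of this commutator, dual to
$\|\cdot\|_\epsilon$, is at most $C_\delta\epsilon\|a\|_2$. Below, $o(1)$
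refers to $\epsilon\to0$ with $\delta$ fixed, and $c,C$ do not depend on
$\delta$.

For $i=0$ it follows that $\|\psi_0\|_\epsilon=o(1)\|a\|_2$. Hence
\[
b(a_0,\omega_0,\psi_0)\geq cD(a_0,\omega_0)-o(1)\|a\|_2^2.
\]

For $i\neq0$ use coordinates $(y,t)$, where $y$ is a chart of $\partial\Omega$
that is isometric at $x_i$. Extend $a_i,\omega_i,\psi_i$ by zero to the
half-space. On the support of $\eta_i$ the metric is Euclidean up to
$\OO(\delta)$. The coefficients agree there, up to $\OO(\delta)+o(1)$, with
$(R,(k,V),\Phi)(t/\epsilon)$, where the parameters \eqref{eq:mp} are frozen at
$x_i$. Let $\hat\psi_i$ solve \eqref{eq:psia} in the flat half-space, with the
frozen coefficients and with $a_i$ in place of $a$. Subtracting the two weak
formulations gives
\[
\|\psi_i-\hat\psi_i\|_\epsilon
\leq C\delta\,(\|a_i\|_2+\|\psi_i\|_\epsilon)+o(1)\|a\|_2.
\]
Lemma \ref{lem:key}, rescaled by $\epsilon$, now yields
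\[
b(a_i,\omega_i,\psi_i)\geq(c-C\delta)D(a_i,\omega_i)
-C\delta\|\psi_i\|_\epsilon^2-o(1)\|a\|_2^2.
\]
We have $\sum D(a_i,\omega_i)\geq D(a,\omega)$ and
$\sum\|\psi_i\|_\epsilon^2\leq(C+o(1))\|a\|_2^2$. Substituting into
\eqref{eq:ims}, and choosing first $\delta$ and then $\epsilon$ small, we
obtain \eqref{eq:garding}.

\medskip\noindent{\em (ii)} Suppose that the lemma fails. Then along a
sequence $\epsilon\to0$ there are $(a_\epsilon,\omega_\epsilon)$ with
$\int\omega_\epsilon=0$, $D(a_\epsilon,\omega_\epsilon)=1$, and
$\limsup B(a_\epsilon,\omega_\epsilon)\leq0$. Pass to a weak limit
$(a,\omega)$ in $L^2\times H^1$, and put
$(\tilde a,\tilde\omega)=(a_\epsilon-a,\omega_\epsilon-\omega)$. Then
$\|\tilde\omega\|_2\to0$.

Since $\|\varphi a\|_2\to0$, estimate \eqref{eq:psibound} shows that
$\epsilon\nabla\psi_a\to0$ in $L^2$. It also shows that
$\epsilon\nabla\psi_{\tilde a}$ is bounded in $L^2$ and that
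$\epsilon\psi_{\tilde a}\to0$. Thus
$\epsilon\nabla\psi_{\tilde a}\rightharpoonup0$. All cross terms between
$(a,\omega)$ and $(\tilde a,\tilde\omega)$ therefore tend to zero. By
\eqref{eq:garding},
\begin{align*}
B(a_\epsilon,\omega_\epsilon)&=B_0(a,\omega)+B(\tilde a,\tilde\omega)+o(1)\\
&\geq c\,\big(D(a,\omega)+D(\tilde a,\tilde\omega)\big)+o(1)=c+o(1),
\end{align*}
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $v_N=\nabla\theta_N$. We seek a solution of the form
\[
(\rho,\theta,\varphi)=\big(\rho_N(1+a),\ \theta_N+\omega,\ \varphi_N+\psi\big).
\]
Problem \eqref{eq:main} is then equivalent to
\begin{equation}\label{eq:lin}
\begin{cases}
-\epsilon^2\Div(\rho_N^2\nabla a)+2\rho_N^4a
+2\rho_N^2v_N\cdot\nabla\omega=f_1&\text{in }\Omega,\\
\int_\Omega(\rho_N^2\nabla\omega+2\rho_N^2av_N-\sigma\epsilon\nabla\psi-F_2)
\cdot\nabla\xi=0&\text{for all }\xi\in H^1,\\
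-\sigma\epsilon^2\Delta\psi+\rho_N^2\psi+2\rho_N^2\varphi_Na=f_3
&\text{in }\Omega,\\
\epsilon\,\partial_\n a=f_4,\qquad\partial_\n\psi=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where
\begin{equation}\label{eq:rhs}
\begin{aligned}
f_1&=-(1+a)\rho_Nh_1-\rho_N^4(3a^2+a^3)\\
&\qquad-\rho_N^2\big(2a\,v_N\cdot\nabla\omega+(1+a)|\nabla\omega|^2\big),\\
F_2&=-H_2-\rho_N^2\big(a^2v_N+(2a+a^2)\nabla\omega\big),\\
f_3&=-h_3-\rho_N^2\big(a^2\varphi_N+(2a+a^2)\psi\big),\\
f_4&=-(1+a)h_4/\rho_N.
\end{aligned}
\end{equation}
Indeed, the second line of \eqref{eq:lin} says that $\Div\J=0$ and
$\J\cdot\n=j$. Together with $-\sigma\epsilon\,\partial_\n\varphi=j$, this
gives $\partial_\n\theta=0$.

We use the norms
\[
|f|_i=\sum_{q\in\{2,2d\}}\ \sum_{n=0}^i\epsilon^{n-d/q}\|D^nf\|_q,
\]
which are the norms of $f(\epsilon\,\cdot)$ in
$(W^{i,2}\cap W^{i,2d})(\Omega/\epsilon)$. Uniformly in $\epsilon$,
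\begin{equation}\label{eq:alg}
\|f\|_\infty\leq C|f|_1,\qquad|fg|_i\leq C|f|_1|g|_i\quad(i=0,1).
\end{equation}
Let $\HH$ be the space of $U=(a,\omega,\psi)\in W^{2,2d}(\Omega,\R^3)$ with
$\int\omega=0$. For such $U$, and for $F=(f_1,F_2,f_3,f_4)$, set
\[
\|U\|_\HH=|a|_2+|\nabla\omega|_1+|\psi|_2,\qquad
\|F\|=|f_1|_0+|F_2|_1+|f_3|_0+|f_4|_1.
\]

\medskip\noindent{\em Step 1: For given $F$, problem \eqref{eq:lin} has a
unique solution in $\HH$, and $\|U\|_\HH\leq C\|F\|$.}

Write $\psi=\psi_a+\psi_*$, where $\psi_*$ is determined by $f_3$ and
satisfies $\|\psi_*\|_\epsilon\leq C\|f_3\|_2$. The first two equations become
a variational problem for $(a,\omega)$, with quadratic form
$\epsilon^2\|\rho_N\nabla a\|_2^2+B(a,\omega)$. We apply Lemma \ref{lem:coer},
the Lax-Milgram lemma, and the trace inequality
$\epsilon\|f\|_{L^2(\partial\Omega)}^2\leq C\|f\|_\epsilon^2$. They give a
unique weak solution, and
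\begin{equation}\label{eq:energy}
\|a\|_\epsilon+\|\nabla\omega\|_2+\|\psi\|_\epsilon
\leq C\big(\|f_1\|_2+\|F_2\|_2+\|f_3\|_2+\|f_4\|_\epsilon\big).
\end{equation}

Now pass to the variable $x/\epsilon$, replacing $\omega$ by
$\omega/\epsilon$. The coefficients become uniformly Lipschitz and the
boundary uniformly smooth. Taken in the order $\psi,a,\omega$, the three
equations are scalar elliptic equations with Neumann conditions. Let
$G\subset G'$ be the intersections of $\Omega/\epsilon$ with concentric balls
of radii $1$ and $2$, centered in $\bar\Omega/\epsilon$. Subtract from
$\omega$ its mean over $G'$. Starting from $q=2$, apply the local $W^{2,q}$
estimates \cite{ADN} and the Sobolev inequality finitely many times. For
$q\in\{2,2d\}$ this gives
\begin{multline*}
\|(a,\psi)\|_{W^{2,q}(G)}+\|\nabla\omega\|_{W^{1,q}(G)}
\leq C\big(\|(a,\psi)\|_{H^1(G')}+\|\nabla\omega\|_{L^2(G')}\\
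+\|(f_1,f_3)\|_{L^q(G')}+\|(F_2,f_4)\|_{W^{1,q}(G')}\big).
\end{multline*}
Sum the $q$-th powers over a covering of bounded overlap. The inclusion
$\ell^2\subset\ell^q$ and \eqref{eq:energy} then give
$\|U\|_\HH\leq C\|F\|$.

\medskip\noindent{\em Step 2: Existence and error estimates.}

Let $\mathcal A(U)$ be the solution of \eqref{eq:lin} with the data
\eqref{eq:rhs} computed from $U$. Put $\mu=\epsilon^{N-(d-1)/2}$. Since
$2N\geq d$, we have $\mu\leq\epsilon^{1/2}$. By \eqref{eq:res},
$\|(h_1,H_2,h_3,h_4)\|\leq C\mu$. For $U,U'$ in the unit ball of $\HH$, Step 1
and \eqref{eq:alg} therefore yield
\begin{align*}
\|\mathcal A(U)\|_\HH&\leq C_1(\mu+\|U\|_\HH^2),\\
\|\mathcal A(U)-\mathcal A(U')\|_\HH
&\leq C(\mu+\|U\|_\HH+\|U'\|_\HH)\,\|U-U'\|_\HH.
\end{align*}
For small $\epsilon$, $\mathcal A$ is thus a contraction of the ball of radius
$2C_1\mu$ into itself. Its fixed point gives a solution of \eqref{eq:main}
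with $\rho>0$, which is classical by Schauder theory. Estimate \eqref{eq:e0}
follows from \eqref{eq:alg}. Estimates \eqref{eq:e1} and \eqref{eq:e2} follow
from the part of the norm with $q=2$ and the Poincar\'e inequality, because
$\epsilon^{d/2}\mu=\epsilon^{N+1/2}$.

\medskip\noindent{\em Step 3: Uniqueness.}

Write a second solution as $(\rho(1+a),\theta+\omega,\varphi+\psi)$. For small
$\epsilon$ we have $\|a\|_\infty+\|\nabla\omega\|_\infty\leq C\delta_0$. Then
\eqref{eq:lin} and \eqref{eq:rhs} hold with $(\rho,\nabla\theta,\varphi)$ in
place of $(\rho_N,v_N,\varphi_N)$, and with $h_1,H_2,h_3,h_4$ equal to zero.
By \eqref{eq:e0} and Lemma \ref{lem:coer}, estimate \eqref{eq:energy} still
applies. Its right-hand side is at most
$C\delta_0(\|a\|_2+\|\nabla\omega\|_2+\|\psi\|_2)$. If $\delta_0$ is small,
then $a$, $\nabla\omega$, and $\psi$ must vanish.
\end{proof}

\section{Linear stability and optimality}\label{sec:stab}

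In polar form the equations in \eqref{eq:model} read
\[
\dot\rho+\NN_1=0,\qquad\Div\J=0,\qquad
\epsilon^{-1}\rho^2\dot\theta+\NN_3=0.
\]
Let $(\rho,\theta,\varphi)$ solve \eqref{eq:main}, and let $v=\nabla\theta$.
By the maximum principle, $\rho\leq1$. Linearizing in the direction
$(\rho a,\omega,\psi)$ gives
\begin{equation}\label{eq:evol}
\begin{cases}
\rho^2\dot a-\epsilon^2\Div(\rho^2\nabla a)+2\rho^4a
+2\rho^2v\cdot\nabla\omega=0,\\
\Div(\rho^2\nabla\omega+2\rho^2av-\sigma\epsilon\nabla\psi)=0,\\
-\sigma\epsilon^2\Delta\psi+\rho^2(\psi+2\varphi a+\epsilon^{-1}\dot\omega)=0,
\end{cases}
\end{equation}
with homogeneous Neumann conditions.

For $f\in L^2$, let $g=\mathcal Gf$ solve
$-\sigma\epsilon^2\Delta g+\rho^2g=\rho^2f$ with $\partial_\n g=0$. Define the
symmetric form
\[
M(f,\xi)=\epsilon^{-2}\int_\Omega\rho^2(f-\mathcal Gf)\,\xi.
\]
For $\xi\in H^1$ we have
$M(f,\xi)=\sigma\int\nabla\mathcal Gf\cdot\nabla\xi$. Moreover,
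\[
M(f,f)=\min_{g\in H^1}\int_\Omega
\big(\epsilon^{-2}\rho^2(f-g)^2+\sigma|\nabla g|^2\big),
\]
the minimum being attained at $g=\mathcal Gf$. Taking $g=0$ and $g=f$ gives
\begin{equation}\label{eq:M}
M(f,f)\leq\epsilon^{-2}\|\rho f\|_2^2,\qquad
M(f,f)\leq\sigma\|\nabla f\|_2^2.
\end{equation}
Together with the Poincar\'e inequality, these formulas show that $M$ defines
an equivalent norm on $L^2/\R$ for each $\epsilon$. We equip $\XX$ with the
Hilbert norm
\begin{equation}\label{eq:Xnorm}
\|(a,\omega)\|_\XX^2=\|\rho a\|_2^2+M(\omega,\omega).
\end{equation}

The third equation in \eqref{eq:evol} means that
$\epsilon\psi=-\mathcal G(\dot\omega+2\epsilon\varphi a)$. The second one then
becomes
\[
M(\dot\omega+2\epsilon\varphi a,\xi)
+\int_\Omega\rho^2(\nabla\omega+2av)\cdot\nabla\xi=0\qquad
\text{for all }\xi\in H^1.
\]
Hence $U=(a,\omega)$ satisfies $\dot U+\LL U=0$, with $\LL=\Sg+\KK$. Here
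$\Sg$ is the self-adjoint operator on $\XX$ associated with the closed
semibounded form
\[
S(U)=\int_\Omega\big(\epsilon^2\rho^2|\nabla a|^2+2\rho^4a^2
+4\rho^2a\,v\cdot\nabla\omega+\rho^2|\nabla\omega|^2\big)
\]
on $H^1\times(H^1/\R)$, and $\KK U=(0,2\epsilon\varphi a)$. By \eqref{eq:M},
\begin{equation}\label{eq:K}
\|\KK U\|_\XX\leq2\|\rho\varphi a\|_2.
\end{equation}
Thus $\LL$ has compact resolvent, and $-\LL$ generates an analytic semigroup.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We have
$\langle\KK U,U\rangle_\XX=-\sigma\epsilon\int\nabla\psi_a\cdot\nabla\omega$.
By \eqref{eq:e0}, Lemma \ref{lem:coer}, and \eqref{eq:M},
\[
\langle\LL U,U\rangle_\XX=\epsilon^2\|\rho\nabla a\|_2^2+B(a,\omega)
\geq c\,(\|a\|_2^2+\|\nabla\omega\|_2^2)\geq\lambda\|U\|_\XX^2,
\]
where $\lambda=c\min(1,1/\sigma)$. Hence
$\frac d{dT}\|U\|_\XX^2\leq-2\lambda\|U\|_\XX^2$ along solutions.
\end{proof}

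\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Since $\LL$ is not self-adjoint, a test function with negative energy does not
suffice. We compare traces of powers of the resolvents of $\LL$ and $\Sg$,
working in the complexification of $\XX$.

Let $\tilde t\in C^2(\bar\Omega)$ be positive in $\Omega$ and equal to $t$
near $\partial\Omega$. Since $\rho\geq c$, the function
$Ce^{-\gamma\tilde t/\epsilon}$ is a supersolution of the Neumann problem for
$\pm\varphi$, if $\gamma$ is small and $C$ is large. After decreasing $\gamma$
we get $|\varphi|\leq Ce^{-\gamma t/\epsilon}$. Then $\Delta u$ is bounded in
\eqref{eq:model}, and elliptic estimates give $|v|\leq C$. We may therefore
fix $\Lambda$, independent of $\epsilon$, such that
\begin{equation}\label{eq:Lambda}
S(U)+\Lambda\|U\|_\XX^2\geq(1+\|\KK\|)\|U\|_\XX^2
+c\,(\epsilon^2\|\nabla a\|_2^2+\|\nabla\omega\|_2^2).
\end{equation}
Let $\RR_0=(\Sg+\Lambda)^{-1}$ and $\RR=(\LL+\Lambda)^{-1}$. Both have norm at
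most one, and $\RR-\RR_0=-\RR\KK\RR_0$. We denote singular values by
$\mathsf s_i$.

\medskip\noindent{\em Step 1: Bounds on singular values.} By \eqref{eq:M},
$\|U\|_\XX^2\leq\|a\|_2^2+\|\omega/\epsilon\|_2^2$. Combine this with
\eqref{eq:Lambda}, the min-max principle, and Weyl's law for the Neumann
Laplacian. This bounds $\mathsf s_i(\RR_0)$, and the resolvent identity then
gives
\begin{equation}\label{eq:sv}
\mathsf s_i(\RR_0)+\mathsf s_i(\RR)+\mathsf s_i(\RR-\RR_0)
\leq C(1+i\epsilon^d)^{-2/d}.
\end{equation}

Given $\delta>0$, we have $|\varphi|\leq\delta$ outside a strip
$\{t<C_\delta\epsilon\}$. Cover this strip, with bounded overlap, by at most
$C_\delta\epsilon^{1-d}$ balls of radius $\delta\epsilon$ centered in
$\bar\Omega$. Suppose that $a$ has zero mean on the intersection of each ball
with $\Omega$. Then $\|\varphi a\|_2\leq C\delta\|a\|_\epsilon$, by the
Poincar\'e inequality. By \eqref{eq:Lambda}, the first component $a$ of
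$\RR_0F$ satisfies $\|a\|_\epsilon\leq C\|F\|_\XX$. In view of \eqref{eq:K},
\begin{equation}\label{eq:sv2}
\mathsf s_i(\RR-\RR_0)\leq\mathsf s_i(\KK\RR_0)\leq C\delta\qquad
\text{for }i>C_\delta\epsilon^{1-d}.
\end{equation}

Fix an integer $n\geq d$. By \eqref{eq:sv}, the sums
$\sum\mathsf s_i(\RR)^n$ and $\sum\mathsf s_i(\RR_0)^n$ are
$\OO(\epsilon^{-d})$. Since $\delta$ in \eqref{eq:sv2} is arbitrary,
$\sum\mathsf s_i(\RR-\RR_0)^n=o(\epsilon^{-d})$. H\"older's inequality for
Schatten norms \cite{Si} yields
\begin{equation}\label{eq:tr}
\Tr\RR^n-\Tr\RR_0^n=o(\epsilon^{-d}).
\end{equation}

\medskip\noindent{\em Step 2: $\Sg$ has many negative eigenvalues.} Let $x_0$
be the center of the ball in the statement, and let $z=\nabla\zeta(x_0)$. The
matrix $A(z)$ has a negative eigenvalue. Hence there is
$\xi\in C_c^\infty(\R^d)$ with $\int A(z)\nabla\xi\cdot\nabla\xi<0$. Put
$\hat a=-z\cdot\nabla\xi/(1-|z|^2)$. For $\epsilon=1$ and the constant
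coefficients $\rho^2=1-|z|^2$, $v=z$, we have
\[
S(\hat a,\xi)=\int\big(\rho^2|\nabla\hat a|^2
+A(z)\nabla\xi\cdot\nabla\xi\big).
\]
This is negative once $\xi$ has been dilated sufficiently.

Place $c\epsilon^{-d}$ translates of
$(\hat a(x/\epsilon),\epsilon\xi(x/\epsilon))$, with disjoint supports, in a
small fixed ball about $x_0$. There the coefficients are close to the above
constants. By \eqref{eq:M}, on the span of these translates
\[
S(U)\leq-2\kappa\,(\|a\|_2^2+\sigma\|\nabla\omega\|_2^2)
\leq-2\kappa\|U\|_\XX^2,
\]
with $\kappa>0$ independent of $\epsilon$. Thus $\Sg$ has at least
$c\epsilon^{-d}$ eigenvalues in $(-\Lambda,-2\kappa]$. Consequently
$\Tr\RR_0^n\geq c\epsilon^{-d}(\Lambda-2\kappa)^{-n}$.

\medskip\noindent{\em Step 3: Conclusion.} Suppose that, along a subsequence,
all eigenvalues of $\LL$ have real part at least $-\kappa$. Then the
eigenvalues $\lambda_i$ of $\RR$ satisfy
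$|\lambda_i|\leq(\Lambda-\kappa)^{-1}$. Lidskii's theorem gives
$\Tr\RR^n=\sum\lambda_i^n$, and Weyl's inequality gives
$\sum|\lambda_i|^d\leq\sum\mathsf s_i(\RR)^d$; see \cite{Si}. Hence
$|\Tr\RR^n|\leq C\epsilon^{-d}(\Lambda-\kappa)^{d-n}$. Letting $\epsilon\to0$
in \eqref{eq:tr}, we find that
\[
c\,(\Lambda-2\kappa)^{-n}\leq C(\Lambda-\kappa)^{d-n},
\]
with $c$ and $C$ independent of $n$. This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
As $\rho\leq1$, it suffices to consider small $\epsilon$. Choose
$\eta\in C^\infty(\bar\Omega)$ such that $\eta^2\geq|\nabla f|$ and
$\int_{\partial\Omega}jf>\frac2{3\sqrt3}\int_\Omega\eta^2$. Testing $\NN_1=0$
with $\rho\eta^2$ gives
\[
\int_\Omega\eta^2\rho^2(\rho^2+|v|^2-1)
=\epsilon^2\int_\Omega\big(\rho^2|\nabla\eta|^2-|\nabla(\rho\eta)|^2\big)
\leq C\epsilon^2.
\]
Since $|v|\leq\frac{\sqrt3}2(|v|^2+\frac13)$ and
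$\rho^2(\frac43-\rho^2)\leq\frac49$, we also have
\[
\rho^2|v|\leq\frac2{3\sqrt3}+\frac{\sqrt3}2\rho^2(\rho^2+|v|^2-1).
\]
Therefore
\[
\int_{\partial\Omega}jf=\int_\Omega\J\cdot\nabla f
\leq\frac2{3\sqrt3}\int_\Omega\eta^2+C\epsilon^2
+C\epsilon\|\nabla\varphi\|_2,
\]
and so $\epsilon\|\nabla\varphi\|_2\geq c$.

Let $\rho_*=\min\rho$ and
$\Xi=(\sigma\epsilon^2\|\nabla\varphi\|_2^2+\rho_*^2\|\varphi\|_2^2)^{1/2}$.
Testing $\NN_3=0$ with $\varphi$ and using the trace inequality, we obtain
\[
\Xi^2\leq\epsilon\int_{\partial\Omega}|j\varphi|
\leq C\epsilon\big(\|\varphi\|_2^{1/2}\|\nabla\varphi\|_2^{1/2}
+\|\varphi\|_2\big)
\leq C\,\Xi\Big(\sqrt{\frac\epsilon{\rho_*}}+\frac\epsilon{\rho_*}\Big).
\]
Since $\Xi\geq c$, it follows that $\rho_*\leq C\epsilon$.
\end{proof}

\end{document}
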